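\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\mcL{\mathcal{L}}
\def\mcB{\mathcal{B}}
\def\eps{\varepsilon}

\newcommand{\Proof}{\par\noindent{\bf Proof. }}
\newcommand{\ProofOf}[1]{\par\noindent{\bf Proof of #1. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Ground states of 2D soft disc models with an elastic range: the $N^{3/4}$ law for narrow wells and its failure for flat wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study $N$ particles in the plane which interact through a short-range pair potential with a quadratic minimum. Schmidt conjectured that his $N^{3/4}$ law for the deviation of sticky disc ground states from the hexagonal Wulff shape persists for such potentials. We prove this for every prescribed curvature of the well, provided the well is narrow enough: for every $N$ the ground states are then exactly those of the sticky disc model. We also show that narrowness alone does not suffice. For every small width there are smooth quadratic wells whose ground states, for all large $N$, are not crystalline and are close to a round disc instead of a hexagon. In its full generality the conjecture is therefore false.
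\end{abstract}

\section{Introduction}

A solid at low temperature is ordered on two scales. Its atoms occupy the sites of a lattice, and the cluster as a whole takes a faceted Wulff shape. For a finite system with a free surface, both facts have been derived from a pair interaction only for potentials with a singular minimum, for which the energy of a bond grows at least linearly with its strain. Real bonds are elastic, and it is natural to ask which of the conclusions survive when small strains are cheap.

The basic model is the sticky disc. Its ground states are subsets of the triangular lattice \cite{Harborth,HR}, and after rescaling they converge to a regular hexagon \cite{AFS}. Schmidt \cite{Schmidt} proved that they differ from this hexagon by $O(N^{3/4})$ particles and that the exponent is optimal. Later work gave the sharp constant \cite{DPS}, a proof through quantitative Wulff inequalities \cite{CL} and analogues in higher dimensions \cite{MS}. On the side of the potential, crystallization was extended to a hard core followed by an affine well by Radin \cite{Radin}, and to wider affine wells by Del Nin and De Luca \cite{DD}. Theil \cite{Theil} treats elastic potentials, but at the level of the bulk energy or under boundary conditions.

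In the introduction of \cite{Schmidt} it is conjectured that the results of that paper remain true for potentials which are quadratic near their minimum, such as the short-range soft potentials of \cite[Section 2]{AFS}. These have a strict minimum $V(1)=-1$, a hard core and a finite range, are continuous in between, and are so narrow that no particle can have more than six neighbours. To our knowledge, neither finite crystallization nor a limit shape was known for any of them with a quadratic minimum. In this paper we decide the conjecture.

We identify $\R^2$ with $\C$, put $\omega=e^{i\pi/3}$ and $\mcL=\Z+\omega\Z$, and consider the energy
$$ E_V(x_1,\ldots,x_N)=\sum_{i\ne j}V(|x_i-x_j|). $$
The sticky disc potential $V_{\rm HR}$ equals $+\infty$ on $[0,1)$, $-1$ at $1$ and $0$ on $(1,\infty)$. Shapes are described by the measures $\mu_N=N^{-1}\sum_j\delta_{x_j/\sqrt N}$ and compared in the flat norm
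$$ \|\mu\|=\sup\Big\{\int\varphi\,d\mu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}. $$
We write $\rho_0=2/\sqrt3$, and denote by $\mathcal H$ a regular hexagon and by $\mathcal D$ a disc, both of area $1/\rho_0$. Our results are the following.

\begin{itemize}
\item Let $A>0$ be arbitrary. If $V(r)\ge-1+A(r-1)^2$ in the well and the width of the well is at most some $\eps_0(A)$, then for every $N$ the ground states are those of the sticky disc. In particular $\|\mu_N-\rho_0\chi_{\mathcal H}\|\le CN^{-1/4}$ up to a rigid motion, and this rate is sharp (Theorem \ref{theo:narrow}).

\item For every small $\eps>0$ there are potentials in the class of \cite{AFS}, quadratic near $1$ and with a well of half-width $\eps$, for which no ground state with large $N$ lies on a lattice. Moreover, $\|\mu_N-\rho_0\chi_{\mathcal D}\|\le C\sqrt\eps$ up to a translation. So the hexagonal limit itself fails, and not only the rate (Theorem \ref{theo:flat}).
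\end{itemize}

The second result has a purely geometric core. Harborth's bound $3N-\sqrt{12N-3}$ for the number of shortest distances among $N$ points fails by a fixed multiple of $\sqrt N$ as soon as any fixed relative tolerance in these distances is allowed (Proposition \ref{prop:poly}). The reason is that arbitrarily small strains, applied on many scales, can remove almost all of the missing bonds of a grain boundary. Rigid models behave quite differently \cite{FKS,KZ}.

The classical crystallization proofs peel off the boundary and sum the bond angles along it. Strain perturbs this sum at first order, which a quadratic well cannot pay for. We use instead a family of isoperimetric inequalities, obtained by applying to all bond vectors a map which is holomorphic to first order on the unit circle. These maps are in the spirit of the entropies of \cite{DKMO}. We also use the decomposition of the bond count into perimeter and defects from \cite{DF}, the Euclidean isoperimetric inequality as in \cite{LS}, and the rigidity estimate of \cite{FJM}. The counterexample is inspired by John's observation that small strains can add up to large rotations \cite{John}, and by the iteration schemes of convex integration \cite{MuSv}.

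Our proof gives no explicit value of $\eps_0(A)$, so it does not recover the full range of affine wells in \cite{DD}. For flat wells we locate the shape only up to an error $C\sqrt\eps$. Potentials with a long-range tail, also mentioned in \cite{Schmidt}, are not treated here.

\section{Analysis of ground states: narrow wells}

Throughout the paper we put
$$ H(N)=\big\lfloor 3N-\sqrt{12N-3}\big\rfloor,\qquad \kappa=\Big(\frac{\pi\sqrt3}{6}\Big)^{1/2}=0.9523\ldots $$
We first recall what is known for the sticky disc.

\begin{theorem}[\cite{Harborth,HR,Schmidt}]\label{theo:known}
\begin{itemize}
\item[(i)] Among $N$ points with mutual distances at least $1$, the maximal number of pairs at distance $1$ is $H(N)$. Every extremal configuration, that is, every ground state for $V_{\rm HR}$, is congruent to a subset of $\mcL$.
\item[(ii)] After a rigid motion, every such ground state satisfies $\|\mu_N-\rho_0\chi_{\mathcal H}\|\le CN^{-1/4}$. For infinitely many $N$ there are two ground states whose measures have distance at least $cN^{-1/4}$ modulo isometries. Here $C,c>0$ are absolute constants.
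\end{itemize}
\end{theorem}

\begin{theorem}\label{theo:narrow}
For every $A>0$ there is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $V:[0,\infty)\to\R\cup\{+\infty\}$ satisfy $V(1)=-1$, $V=0$ on $[\sqrt3,\infty)$ and
$$ V(r)\ge\begin{cases}1/\eps,& r<1-\eps,\\ -1+A(r-1)^2,&|r-1|\le\eps,\\ 0,& r>1+\eps.\end{cases} $$
Then for every $N$ we have $\min E_V=-2H(N)$, and the ground states for $V$ are exactly those for $V_{\rm HR}$. In particular they obey the sharp law of Theorem \ref{theo:known}(ii).
\end{theorem}

No regularity of $V$ is required, and the core may be soft. For example, the theorem applies to the harmonic potential $A'(r-1)^2-1$, cut off at its larger zero, for all sufficiently large $A'$.

An \emph{$\eps$-graph} consists of finitely many points with mutual distances at least $1-\eps$, together with a set $\mcB$ of segments of length at most $1+\eps$ joining them, called bonds. We write the vector of an oriented bond $e$ as $z_e=(1+t_e)e^{i\theta_e}$, and put $\sigma=\sum_{e\in\mcB}t_e^2$. The theorem rests on an elastic version of Harborth's bound.

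\begin{proposition}\label{prop:count}
For every $A>0$ there is $\eps>0$ such that every $\eps$-graph with $N$ vertices satisfies $\#\mcB\le H(N)+A\sigma$.
\end{proposition}

\ProofOf{Theorem \ref{theo:narrow}}
Take $\eps_0<1/2$ so small that Proposition \ref{prop:count} holds with $A/2$. We show by induction on $N$ that $E_V\ge-2H(N)$, with equality only for sticky disc ground states. The case $N=1$ is trivial.

Suppose first that some distance is less than $1-\eps$. As in \cite{Theil}, choose a particle $x$ for which the number $k\ge1$ of other particles at distance less than $1-\eps$ is maximal. The disc of radius $3/2$ about $x$ is covered by an absolute number $C_1$ of sets of diameter $1/2$, and each of them contains at most $k+1\le2k$ particles. The interaction of $x$ with the other particles is thus at least $k/\eps-2C_1k$, which is positive if $\eps_0$ is small. Removing $x$ gives $E_V>-2H(N-1)\ge-2H(N)$.

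Otherwise, the pairs at distance at most $1+\eps$ form an $\eps$-graph, and
$$ \tfrac12E_V\ge-\#\mcB+A\sigma\ge-H(N)+\tfrac A2\sigma. $$
If $E_V=-2H(N)$, then $\sigma=0$ and $\#\mcB=H(N)$, so we have a sticky disc ground state. Conversely, by Theorem \ref{theo:known}(i) all distances in such a state are equal to $1$ or at least $\sqrt3$, so its energy is $-2H(N)$.
\eop

The rest of this section is devoted to Proposition \ref{prop:count}. We begin with some geometric facts.

For small $\eps$, an $\eps$-graph is a plane graph. Its triangular faces are nearly equilateral, and a vertex which is surrounded by triangular faces belongs to exactly six of them. Hence every simply connected open set covered by closed triangular faces carries a \emph{developing map}. This is a continuous map which on each triangle is the restriction of an orientation preserving affine map onto a unit triangle of $\mcL$. A quadrilateral face differs from a unit rhombus with angles in $[\pi/3,2\pi/3]$ by an error which tends to zero with $\eps$.

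Let $|\cdot|_*$ be the norm with unit ball $\operatorname{conv}\{1,\omega,\ldots,\omega^5\}$, so that $|z|\le|z|_*\le\frac2{\sqrt3}|z|$. For a closed polygonal curve $c$, let $\mathcal A(c)$ be its signed area, and $\ell(c)$, $\ell_*(c)$ its lengths in the two norms. Then
\begin{equation}\label{eq:iso}
\mathcal A(c)\le\tfrac{\sqrt3}{24}\,\ell_*(c)^2,\qquad \mathcal A(c)\le\tfrac{\sqrt3}{24}\,\kappa^{-2}\ell(c)^2 .
\end{equation}
For simple curves these are the Wulff inequality \cite{FM} and the classical isoperimetric inequality. The general case follows by splitting $c$ into simple loops. We need a version for data which do not close up.

\begin{lemma}\label{lemma:curl}
Let a simple polygon $\Omega$ be subdivided into polygons $f$. Let numbers $b_e\in\C$ be assigned to the oriented edges, with $b_{-e}=-b_e$, and $\R$-linear maps $B_f$ of norm at most $K$ to the faces. Put
$$ J=\sum_f\sum_{e\subset\partial f}|B_fz_e-b_e|, $$
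where $z_e$ is the vector of $e$. Then there is a closed polygonal curve $c$ with
\begin{gather*}
\mathcal A(c)\ge\sum_f|f|\det B_f-\frac{K\,\ell(\partial\Omega)}{2\pi}\,J,\\
\ell(c)\le\sum_{e\subset\partial\Omega}|b_e|+J,\qquad \ell_*(c)\le\sum_{e\subset\partial\Omega}|b_e|_*+\tfrac2{\sqrt3}J .
\end{gather*}
\end{lemma}

\Proof
By Cauchy's formula, the mean width of $\Omega$ is at most $2d$, where $d=\ell(\partial\Omega)/2\pi$. So we can choose coordinates $(x,y)$ such that $\Omega\subset\{|y|\le d\}$ and no edge is parallel to an axis. We regard $B$ as a piecewise constant $\C$-valued $1$-form.

On each vertical chord of $\Omega$ define a piecewise constant function $\nu$ as follows. It vanishes at the point of the chord nearest to $\{y=0\}$. Across an interior edge $e$, with face $f^-$ below and $f^+$ above, it jumps by $(B_{f^+}-B_{f^-})z_e/\Delta x_e$, where $\Delta x_e$ is the first component of $z_e$. Then $\nu$ is piecewise constant on a finite subdivision of $\Omega$, and the form $B-\nu\,dx$ has no tangential jumps, either across edges or across vertical lines. Hence $B-\nu\,dx=dw$ for a continuous, piecewise affine map $w$. Let $c=w|_{\partial\Omega}$.

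Put $J_1=\sum_{e\ {\rm interior}}|(B_{f^+}-B_{f^-})z_e|$. Each jump affects $\nu$ on a part of the chord of length at most $d$, and at only one of its ends. Therefore
$$ \int_\Omega|\nu|\le dJ_1,\qquad\int_{\partial\Omega}|\nu|\,|dx|\le J_1. $$
We have $\mathcal A(c)=\int_\Omega\det\nabla w$ and $\det\nabla w\ge\det B-K|\nu|$, which gives the area bound. The length bounds follow because $J_1+\sum_{e\subset\partial\Omega}|B_fz_e-b_e|\le J$.
\eop

\medskip\noindent{\bf A sequence of counterexamples.}
Suppose that Proposition \ref{prop:count} fails for some $A$. For each $\eps=1/n$ choose a counterexample with the least number $N$ of vertices. We suppress the index $n$, and Landau symbols refer to $n\to\infty$.

The function $3N-\sqrt{12N-3}$ is convex and increasing for $N\ge1$, and it vanishes at $1$. So $H(N_1)+H(N_2)\le H(N)$ whenever $N_1+N_2\le N+1$. By minimality, and since $N\le2$ is impossible, our graphs are $2$-connected. Moreover $N\to\infty$. Otherwise a subsequence would converge, after translations, to a configuration contradicting Theorem \ref{theo:known}(i).

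The bounded faces thus subdivide a simple polygon $\Omega$, say with $P$ sides. Let $k_f$ be the number of sides of a bounded face $f$, and let $T$ be the number of triangular faces. Put
$$ D=\sum_f(k_f-3),\quad L=3N-\#\mcB,\quad W=\sqrt{12N-3},\quad R=\sqrt{6T},\quad G=R-P. $$
Being a counterexample means that $L+A\sigma<\lceil W\rceil$. As $L$ is an integer, it follows that $L<W$ and $A\sigma<W-L+1$. Euler's formula gives
$$ L=P+D+3,\qquad 2N-P-2=\sum_f(k_f-2)\le T+2D. $$
Hence $R^2\ge W^2-6L+9-6D\ge(W-3)^2-6D$. In particular $R\to\infty$ and
$$ G\ge W-L+D-\frac{6D}{W-3}>0. $$
If $D=0$, the developing map takes $\partial\Omega$ to a closed curve with $\ell_*=P$ and $\mathcal A=\frac{\sqrt3}{4}T=\frac{\sqrt3}{24}R^2$. Then \eqref{eq:iso} gives $G\le0$, which is impossible. So we have
\begin{equation}\label{eq:budget}
1\le D\le(1+o(1))G,\qquad \sigma=O(G).
\end{equation}
Put $\gamma=G/R>0$. Since $|\Omega|\ge(1-o(1))\frac{\sqrt3}{24}R^2$, the Euclidean inequality in \eqref{eq:iso} gives $1-\gamma\ge\kappa-o(1)$. Thus $\gamma\le0.048$ for large $n$.

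We regard $\theta_e$ as a point of $\T=\R/\frac\pi3\Z$ and call it the orientation of $e$. The orientations along the boundary are recorded in the measure
$$ \lambda=\frac1R\sum_{e\subset\partial\Omega}\delta_{\theta_e},\qquad\lambda(\T)=1-\gamma. $$
For a triangular face $f$, let $\theta_f$ be the orientation of one of its sides and $t_f=\max_{e\subset\partial f}|t_e|$. The other sides have orientation $\theta_f+O(t_f)$, and $\sum_ft_f^2\le2\sigma$. For a function $\varphi$ on $\T$ we write $\langle\varphi\rangle=T^{-1}\sum_f\varphi(\theta_f)$, where the sum is over the triangular faces.

\medskip\noindent{\bf Test functions.}
Fix $\eta=10^{-3}$. A \emph{test function} is a smooth $g:\R\to\C$, independent of $n$, with $g(\theta+\pi/3)=\omega g(\theta)$. Then $m=e^{-i\theta}g$ is a function on $\T$. We say that $g$ has type $0$ if $m$ stays within distance $2\eta$ of $\{1\}$, and type $1$ if $m$ stays within distance $2\eta$ of $[0,1]$. Near the unit circle we define
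$$ b(re^{i\theta})=g(\theta)-i(r-1)g'(\theta). $$

\begin{lemma}\label{lemma:test}
Let $g$ be a test function of type $\iota\in\{0,1\}$. Let $h\ge0$ be a continuous function on $\T$, independent of $n$, such that $g'=g''=0$ on $\{h=0\}$. Put $u=\int h\,d\lambda$ and $j=(\iota+5\eta)\gamma$. Then
\begin{align}
\langle|m|^2\rangle&\le\Big(\frac1R\sum_{e\subset\partial\Omega}|b(z_e)|_*+\tfrac2{\sqrt3}j\Big)^2+2.6j+o(\gamma+u+\langle h\rangle),\label{eq:hex}\\
\langle|m|^2\rangle&\le\kappa^{-2}\Big(\frac1R\sum_{e\subset\partial\Omega}|b(z_e)|+j\Big)^2+2.6j+o(\gamma+u+\langle h\rangle).\label{eq:euc}
\end{align}
\end{lemma}

\Proof
We shall apply Lemma \ref{lemma:curl}. Constants may depend on $g$ and $h$. By compactness, for each $\delta>0$ there is $C_\delta$ with
\begin{equation}\label{eq:soft}
|g'|+|g''|\le\delta+C_\delta h.
\end{equation}

\emph{Step 1: Cancellation on triangles.} We have $b(\omega z)=\omega b(z)$, and in particular $b$ is odd. On the unit circle $\partial_rb=-i\partial_\theta b$. So at each $p$ with $|p|=1$ the map $b$ has a complex derivative $b'(p)$, and $b'(\omega p)=b'(p)$. Let $b^p(z)=b(p)+b'(p)(z-p)$. Orient the sides $e$ of a triangular face $f$ counterclockwise. If $v_e$ are sixth roots of unity with $\sum_ev_e=0$, then
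\begin{equation}\label{eq:cancel}
\sum_{e\subset\partial f}b^{v_ep}(z_e)=b(p)\sum_ev_e+b'(p)\sum_e(z_e-v_ep)=0.
\end{equation}
We can choose $p$ of orientation $\theta_f$ and the $v_e$ such that $|z_e-v_ep|\le Ct_f$. The second derivatives of $b$ at $e^{i\theta}$ are bounded by $C(|g'(\theta)|+|g''(\theta)|)$. Taylor's formula therefore gives
\begin{equation}\label{eq:triangle}
\Big|\sum_{e\subset\partial f}b(z_e)\Big|\le C\big(|g'(\theta_f)|+|g''(\theta_f)|+t_f\big)t_f^2.
\end{equation}

\emph{Step 2: Averaging.} The errors \eqref{eq:triangle} add up to $O(\sigma)$, and we need to gain a small factor. Let $s=\eps^{-1/2}$. Take a partition of unity $(\chi_k)_{k\in\Z^2}$ with $|\nabla\chi_k|\le C/s$, where $\chi_k$ is supported in the square of side $2s$ centred at $sk$. Let $Q_k$ be the concentric open square of side $4s$. Call $k$ good if $Q_k$ is covered by closed triangular faces, and bad otherwise.

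For good $k$, let $v$ be a developing map on $Q_k$. The rigidity theorem of \cite{FJM} states that for a square $Q$ and $v\in H^1(Q;\R^2)$ there is a rotation $O$ with
$$ \int_Q|\nabla v-O|^2\le C\int_Q\operatorname{dist}^2(\nabla v,SO(2)), $$
where $C$ is absolute. In our case $\operatorname{dist}(\nabla v,SO(2))\le Ct_f$ on $f$. So there is $p_k$ with $|p_k|=1$ and
$$ \sum_e|z_e-v_ep_k|^2\le C\sum_{f\cap Q_k\ne\emptyset}t_f^2\le Cs^2\eps^2=C\eps. $$
Here $e$ runs over the sides of the triangles which meet $\operatorname{supp}\chi_k$, and $v_e$ is the vector of the image of $e$ under $v$. For these $e$ put $r_e^k=b^{v_ep_k}(z_e)-b(z_e)$. Then $|r^k_e|\le C|z_e-v_ep_k|^2$, whence
\begin{equation}\label{eq:r}
\max|r_e^k|\le C\eps,\qquad\sum_{k,e}|r_e^k|\le C\sigma.
\end{equation}
With $x_e$ the midpoint of $e$, define
$$ b_e=b(z_e)+\sum_{k\ {\rm good}}\chi_k(x_e)\,r_e^k. $$
Then $b_{-e}=-b_e$, and $b_e=m(\theta_e)z_e+o(1)$ uniformly in $e$. Call a bond \emph{exposed} if it lies on $\partial\Omega$ or on a non-triangular bounded face. On exposed bonds $b_e=b(z_e)$.

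Let $f$ be a triangular face with barycentre $x_f$. By \eqref{eq:cancel},
$$ \sum_{e\subset\partial f}b_e=\sum_{k\ {\rm good}}\sum_{e\subset\partial f}\big(\chi_k(x_e)-\chi_k(x_f)\big)r_e^k+\sum_{k\ {\rm bad}}\chi_k(x_f)\sum_{e\subset\partial f}b(z_e). $$
By \eqref{eq:r}, the moduli of the first terms add up to $O(\sigma/s)=o(G)$.

If the second term is not zero, a segment of length $O(s)$ leads from $x_f$ through triangular faces to the boundary of their union. Following it, we find an exposed bond $e'$ at distance $O(s)$ from $f$ with $\theta_{e'}=\theta_f+O(s\eps)=\theta_f+o(1)$. Each $e'$ is found for $O(s^2)$ triangles. At most $4D$ bonds lie on non-triangular bounded faces, and by \eqref{eq:triangle} their triangles contribute $O(Ds^2\eps^2)=o(G)$. If $e'\subset\partial\Omega$, then \eqref{eq:soft} bounds the bracket in \eqref{eq:triangle} by $\delta+o(1)+C_\delta h(\theta_{e'})$. These triangles thus contribute at most $C(\delta+o(1))\sigma+CC_\delta s^2\eps^2Ru$. As $\delta$ is arbitrary, \eqref{eq:budget} yields
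\begin{equation}\label{eq:tritotal}
\sum_{f:\,k_f=3}\Big|\sum_{e\subset\partial f}b_e\Big|=o(G+Ru).
\end{equation}

\emph{Step 3: The linear maps.} For each bond let $w_e$ be the point of $\{1\}$ (if $\iota=0$) or of $[0,1]$ (if $\iota=1$) nearest to $m(\theta_e)$.

If $k_f\in\{3,4\}$, define $B_f$ by $B_fz_e=b_e$ on two consecutive sides. The contribution of the triangles to $J$ is then \eqref{eq:tritotal}. Each quadrilateral contributes $o(1)$, because it is nearly a rhombus and $b$ is odd.

If $k_f\ge5$, let $B_f$ be multiplication by a median of the numbers $w_e$, $e\subset\partial f$. Such a face contributes at most
$$ \iota\lfloor k_f/2\rfloor+(2\eta+o(1))k_f\le(\iota+5\eta+o(1))(k_f-3). $$
Altogether, by \eqref{eq:budget}, we have $J/R\le j+o(\gamma+u)$.

We may take $K=1.16$. This is clear for $k_f\ne4$, since $B_f=m(\theta_f)+o(1)$ on triangles. For quadrilaterals, consider a map with eigenvalues in $[0,1]$ whose eigenvectors form an angle in $[\pi/3,2\pi/3]$. By convexity its norm is largest for the eigenvalues $0$ and $1$, and so is at most $2/\sqrt3$. It follows that $\|B_f\|\le2/\sqrt3+4\eta+o(1)<1.16$.

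\emph{Step 4: Areas.} For a triangular face, $|f|\det B_f$ is half the cross product of two consecutive $b_e$. Hence
$$ |f|\det B_f=\tfrac{\sqrt3}{4}|m(\theta_f)|^2+O\Big(|g'(\theta_f)|t_f+t_f^2+\sum_{e\subset\partial f}|b_e-b(z_e)|\Big). $$
By \eqref{eq:soft} and \eqref{eq:r}, the errors add up to at most $C(\delta R\sqrt\sigma+C_\delta\eps R^2\langle h\rangle+\sigma)$. The quadrilaterals contribute $O(D)$ in total, and the remaining faces have $\det B_f\ge0$. By \eqref{eq:budget} we have $\sqrt\sigma=O(G)$, and so
$$ \sum_f|f|\det B_f\ge\tfrac{\sqrt3}{24}R^2\big(\langle|m|^2\rangle-o(\gamma+\langle h\rangle)\big). $$
Now apply Lemma \ref{lemma:curl} and \eqref{eq:iso}, and divide by $\frac{\sqrt3}{24}R^2$. Since $\ell(\partial\Omega)\le(1+\eps)R$ and $1.16\cdot\frac{24}{2\pi\sqrt3}<2.6$, we obtain \eqref{eq:hex} and \eqref{eq:euc}.
\eop

Our first application shows that one orientation dominates the boundary.

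\begin{lemma}\label{lemma:atom}
After passing to a subsequence and applying a fixed rotation, every closed set $Z\subset\T\setminus\{0\}$ satisfies $\lambda(Z)\le\frac14+o(1)$.
\end{lemma}

\Proof
We may assume that $\gamma\to\gamma_0\le0.048$ and that $\lambda$ converges weakly to a measure $\lambda_0$ of mass $1-\gamma_0$. Put $j_0=1.005\gamma_0$. For smooth $\psi:\T\to[0,\pi/2]$, apply \eqref{eq:euc} with $h=1$ to the test functions $e^{i\theta}\cos\psi$ and $e^{i\theta}\sin\psi$, which have type $1$. Add the two inequalities and let $n\to\infty$. Then let $\psi$ approximate $\frac\pi2\chi_I$, where $I$ is an arc whose endpoints are not atoms of $\lambda_0$. With $p=\lambda_0(I)$ and $q=\lambda_0(\T\setminus I)$ we get
$$ 1\le\kappa^{-2}\big((p+j_0)^2+(q+j_0)^2\big)+5.2j_0 . $$
Consequently
$$ (p-q)^2\ge2\kappa^2(1-5.2j_0)-(1+1.01\gamma_0)^2\ge1.358-1.100>\tfrac14, $$
and so $\min\{p,q\}\le\frac14$.

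Partition $\T$ into short arcs of this kind and form the unions of the first one, the first two, and so on. At some step their mass jumps from at most $\frac14$ to at least $1-\gamma_0-\frac14$. The arc added at this step has mass greater than $\frac14$, so its complement has mass at most $\frac14$. Letting the mesh tend to zero, we find a point whose complement has $\lambda_0$-mass at most $\frac14$. We rotate this point to $0$, and the claim follows from weak convergence.
\eop

\ProofOf{Proposition \ref{prop:count}}
Represent $\T$ by $[-\pi/6,\pi/6]$. Choose a smooth $\phi:\T\to[-2\eta,2\eta]$ with $\phi(\theta)=\theta$ for $|\theta|\le\eta$. Choose a smooth $\psi:\T\to[0,\pi/2]$ which vanishes exactly for $|\theta|\le\eta/2$ and equals $\pi/2$ for $|\theta|\ge\eta$. We use
$$ g_1=e^{i(\theta-\phi)},\qquad g_2=g_1\cos\psi,\qquad g_3=e^{i\theta}\sin\psi,\qquad h=1-\cos\psi. $$
These test functions have types $0$, $1$, $1$, and all three are locally constant on $\{h=0\}$. Put $u=\int h\,d\lambda$ and $\xi=\int\sin\psi\,d\lambda$. We have $h\le\sin^2\psi\le2h$. By Lemma \ref{lemma:atom} and the Cauchy--Schwarz inequality,
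\begin{equation}\label{eq:uxi}
u\le\tfrac14+o(1),\qquad\xi\le\tfrac14+o(1),\qquad\xi^2\le(\tfrac12+o(1))u.
\end{equation}

For $g_3$ we have $|b(z_e)|\le\sin\psi(\theta_e)+|t_e||g_3'(\theta_e)|$. By \eqref{eq:soft},
$$ \frac1R\sum_{e\subset\partial\Omega}|t_e||g_3'(\theta_e)|\le\delta\sqrt{\sigma/R}+C_\delta\eps u, $$
so this sum is $o(\sqrt\gamma+u)$. From \eqref{eq:euc}, \eqref{eq:uxi} and $\gamma\le0.048$ we obtain
\begin{align}
\langle\sin^2\psi\rangle&\le\kappa^{-2}(\xi+1.005\gamma)^2+2.62\gamma+o(\gamma+u+\langle h\rangle)\notag\\
&\le0.56u+3.3\gamma+o(\gamma+u+\langle h\rangle).\label{eq:g3}
\end{align}
In particular $\langle h\rangle=O(\gamma+u)$, so from now on $\langle h\rangle$ can be omitted from the error terms.

For $g_1$, the number $b(z_e)$ is a sixth root of unity if $|\theta_e|\le\eta$. There are at most $Ru$ other boundary bonds, and they have $|b(z_e)|_*\le2/\sqrt3+o(1)$. As $|m|=1$, inequality \eqref{eq:hex} gives
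$$ 1\le(1-\gamma+0.155u+0.006\gamma)^2+0.013\gamma+o(\gamma+u). $$
Hence $0.98\gamma\le0.155u+o(\gamma+u)$, and for large $n$
\begin{equation}\label{eq:g1}
u\ge6\gamma>0.
\end{equation}

For $g_2$, we have $b(z_e)=0$ if $|\theta_e|>\eta$. Otherwise $b(z_e)$ is a sixth root of unity times $\cos\psi+it_e\psi'\sin\psi$, evaluated at $\theta_e$. As in \eqref{eq:soft} we have $|\psi'|\le\delta+C_\delta h$, and therefore
$$ \frac1R\sum_{e\subset\partial\Omega}|t_e|\,|\psi'\sin\psi|(\theta_e)\le\delta\sqrt{2u\sigma/R}+C_\delta\eps u. $$
So this sum is $o(u)$. Since $\int\cos\psi\,d\lambda=1-\gamma-u$, it follows from \eqref{eq:hex}, \eqref{eq:uxi} and \eqref{eq:g1} that
$$ \langle\cos^2\psi\rangle\le(1-u+0.17\gamma)^2+2.62\gamma+o(u)\le1-1.75u+3\gamma+o(u). $$
Adding \eqref{eq:g3} yields $1.19u\le6.3\gamma+o(u)$. By \eqref{eq:g1} the right-hand side is at most $(1.05+o(1))u$. This contradiction proves the proposition.
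\eop

\section{Analysis of ground states: flat wells}

We now fix the width of the well and make its bottom flat. The dependence of $\eps_0$ on $A$ in Theorem \ref{theo:narrow} then turns out to be essential.

\begin{theorem}\label{theo:flat}
There is an absolute constant $C$ such that for every sufficiently small $\eps>0$ there is $a\in(0,1)$ with the following property. Let $V:[0,\infty)\to[-1,+\infty]$ be lower semicontinuous with $V(1)=-1$ and
\begin{align*}
V&=+\infty\ \text{ on }[0,1-\eps),& V&=0\ \text{ on }(1+\eps,\infty),\\
V&\le-1+a\ \text{ on }[1-\tfrac\eps2,1+\tfrac\eps2],& V&\le0\ \text{ on }[1-\tfrac\eps2,\infty).
\end{align*}
Then the following holds for all sufficiently large $N$.
\begin{itemize}
\item[(i)] $\min E_V\le-6N+2(1+\eps)\kappa\sqrt{12N}<-2H(N)$. In particular, no ground state is congruent to a subset of $\mcL$.
\item[(ii)] After a translation, every ground state satisfies $\|\mu_N-\rho_0\chi_{\mathcal D}\|\le C\sqrt\eps$.
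\end{itemize}
\end{theorem}

Ground states exist because $V$ is lower semicontinuous and of finite range. For an example, take $V(r)=-1+a(r-1)^2$ for $|r-1|\le\eps/2$. Continue it smoothly and monotonically on both sides, so that it tends to $+\infty$ at $1-\eps$ and vanishes from $1+\eps$ on. This potential satisfies the hypotheses (H1)--(H3) of \cite{AFS} and is quadratic near $1$. The flat distance between $\rho_0\chi_{\mathcal D}$ and the rigid images of $\rho_0\chi_{\mathcal H}$ is bounded below by a positive constant. So for small $\eps$, part (ii) shows that its ground states deviate from every regular hexagon by a fixed fraction of all particles.

The idea is to build a polycrystal with many facets, each of them a lattice row, and to make its grain boundaries almost free. Two grains can be joined without any defect where their relative rotation is $0$ or $\pi/3$. We let the relative rotation perform a random walk along the scales until it reaches one of these two values.

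Let $Z=\{x+iy:|x|+|y|\le1\}$.

\begin{lemma}\label{lemma:walk}
Let $K$ be a large integer, $\alpha=\pi/3K$, $k_0\in\{1,\ldots,K-1\}$ and $\delta>0$. There are a piecewise affine, $(1+C\alpha)$-bi-Lipschitz homeomorphism $\Phi$ of the plane, equal to the identity outside $Z$, and a simple polygonal arc $\Gamma\subset Z$ from $-1$ to $1$ with the following properties. The constant $C$ is absolute.
\begin{itemize}
\item[(i)] $\Gamma$ is a finite union of closed segments, called healed and unhealed. The unhealed ones have total length at most $\delta$.
\item[(ii)] The healed segments have pairwise disjoint neighbourhoods in $Z$. On each of these, $\Phi$ is a rigid motion with rotation angle $-k_0\alpha$ or $\pi/3-k_0\alpha$.
\end{itemize}
\end{lemma}

\Proof
We first define a model map $\Psi$. Let $p=i\tan(\alpha/2)$, and let $Q_\pm$ be the quadrilateral with vertices $\pm1$, $\pm\frac12+\frac i4$, $p$, $\pm\frac12-\frac i4$. On $Q_\pm$ let $\Psi$ be the rotation about $\pm1$ by the angle $\pm\alpha$. The two quadrilaterals meet only in $p$, and both rotations send $p$ to $\bar p$. The rest of $Z$ splits into eight triangles, each formed by a side of $Q_\pm$ and one of the points $\pm i$. We extend $\Psi$ affinely to these triangles, keeping $\pm i$ fixed, and by the identity outside $Z$. The triangles are uniformly non-degenerate, and their vertices move by $O(\alpha)$. So $\Psi-{\rm id}$ is $C\alpha$-Lipschitz, and $\Psi$ is a homeomorphism which maps $Z$ onto itself.

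We now iterate. At each stage some segments $I$ of $\Gamma$ are \emph{active}. Each of them carries an index $k\in\{1,\ldots,K-1\}$, and on the square $Z_I$ with diagonal $I$ the map $\Phi$ is rigid with angle $(k-k_0)\alpha$. The interiors of these squares are pairwise disjoint, meet $\Gamma$ only in $I$, and avoid the neighbourhoods of the healed segments. We start with $\Phi={\rm id}$ and the single active segment $\Gamma=[-1,1]$ of index $k_0$.

In one step we treat every active $I$ as follows. Identify $Z_I$ with $Z$ by an orientation preserving similarity. Replace $\Phi$ on $Z_I$ by $\Phi\circ\Psi$, and replace $I$ by the two legs $[-1,p]$ and $[p,1]$, with indices $k-1$ and $k+1$. At both ends of each leg, declare a piece of relative length $\tau$ to be unhealed. What remains of the leg is a compact subset of the interior of $Q_\pm$. If its index is $0$ or $K$, declare it healed, with this interior as its neighbourhood. Otherwise cut it into active segments which are so short that their squares lie in this interior. This preserves all the properties listed above.

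The map $\Phi$ is only ever modified where it is rigid. Hence $\nabla\Phi$ is always within $C\alpha$ of a rotation almost everywhere, and the piecewise affine homeomorphism $\Phi$ is $(1+C\alpha)$-bi-Lipschitz after any number of steps.

It remains to estimate lengths. Consider $\Lambda=\sum_{I\ {\rm active}}|I|\sin(3k_I\alpha)$, where $k_I$ is the index of $I$. Each leg has length $|I|/(2\cos(\alpha/2))$, and
$$ \sin(3(k-1)\alpha)+\sin(3(k+1)\alpha)=2\cos(3\alpha)\sin(3k\alpha). $$
So one step multiplies $\Lambda$ by at most
$$ \vartheta=\frac{\cos3\alpha}{\cos(\alpha/2)}<1. $$
After $q$ steps the active segments thus have total length at most $2\vartheta^q/\sin3\alpha$. By summing a geometric series, the pieces declared unhealed have total length at most $C(K)\tau$. Choose $\tau$ small and $q$ large, and declare the remaining active segments unhealed.
\eop

\begin{proposition}\label{prop:poly}
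Let $\eps,\delta\in(0,\frac1{10})$. There is $M\ge1$ such that for all large $N$ there is an $\eps$-graph with $N$ vertices and
$$ \#\mcB\ge3N-(1+\delta)\kappa\sqrt{12N}, $$
in which at most $M\sqrt N$ bonds have length different from $1$.
\end{proposition}

\Proof
Choose $n\ge12$ so large that a regular $n$-gon $\Pi$ satisfies $\ell(\partial\Pi)^2\le4\pi(1+\delta)|\Pi|$. Choose a multiple $K$ of $n$ so large that $C\alpha\le\eps/4$ in Lemma \ref{lemma:walk}, and let $k_0=6K/n$. Then $k_0\alpha=2\pi/n$. We apply that lemma with a length bound $\delta'$ which will be fixed below. Continued along the real axis, $\Gamma$ divides the plane into an upper and a lower side.

Let $\Pi$ have circumradius $s\to\infty$. In this proof, Landau symbols may depend on all parameters except $s$. Cut $\Pi$ along the spokes from its centre to its corners into sectors $\Delta_1,\ldots,\Delta_n$, numbered counterclockwise. Let $\mcL_i$ be a rigid copy of $\mcL$ with a lattice row along the outer side of $\Delta_i$. Then $\mcL_{i+1}$ is rotated by $k_0\alpha$ relative to $\mcL_i$.

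Fix a large number $l$. Along the spoke between $\Delta_i$ and $\Delta_{i+1}$ we place copies of $lZ$ end to end, with their real diagonals on the spoke and their upper halves in $\Delta_{i+1}$. We call them cells. We leave a length $O(1)$ uncovered at both ends, so that the cells keep distance $20$ from $\partial\Pi$, from the other spokes and from the cells on those.

In each cell we use the scaled copies of $\Phi$ and $\Gamma$. Near the image of a healed segment, the image of $\mcL_{i+1}$ is a translate of $\mcL_i$, by a vector of length at most $1$. We correct this by adding to the map a constant displacement, cut off within the neighbourhood of that segment. The correction has Lipschitz constant at most $C'/l$, where $C'$ does not depend on $l$ or on the cell. For large $l$ we thus obtain a $(1+\eps/2)$-bi-Lipschitz map $\tilde\Phi$ of the plane, equal to the identity outside the cells of this spoke, such that $\tilde\Phi(\mcL_{i+1})$ and $\mcL_i$ coincide within distance $10$ of the images of all healed segments.

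In each cell we keep the points of $\tilde\Phi(\mcL_{i+1})$ on the upper side of $\tilde\Phi(\Gamma)$, and the points of $\mcL_i$ in the rest of the cell. Outside the cells we keep $\mcL_i\cap\Delta_i$. Let $Y$ be the union of the images of the unhealed segments and of the uncovered parts of the spokes. We delete all points within distance $3$ of $Y$, and we join all remaining pairs at distance at most $1+\eps$ by bonds.

The disc of radius $2$ about a remaining point either meets no interface, or meets one in a healed part, where the two point sets coincide. In both cases the configuration in this disc is a subset of a single deformed lattice. So we have an $\eps$-graph. A point at distance more than $5$ from $Y$ has six bonds, unless it lies on $\partial\Pi$, in which case it has four. For large $l$, the number of points within distance $5$ of $Y$ is at most $C\delta'l$ per cell, plus $O(1)$ in total, with $C$ absolute. There are at most $ns/2l$ cells. If $N'$ is the number of points, we conclude that
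$$ 3N'-\#\mcB=\frac12\sum_x(6-\deg x)\le\ell(\partial\Pi)+Cn\delta's+O(1). $$
Moreover $N'=\rho_0|\Pi|+O(s)$. Bonds of length different from $1$ occur only at the cells, so there are $O(s)$ of them.

Given $N$, choose $s$ such that $N\le N'\le N+O(\sqrt N)$. Remove the $N'-N$ points nearest to the incentre of $\Delta_1$. This raises the number of missing bonds by $O(N^{1/4})$. Since $4\pi/\rho_0=12\kappa^2$, we have $\ell(\partial\Pi)\le(1+\delta/2)\kappa\sqrt{12N}+O(1)$. The claim follows if $\delta'$ was chosen small enough in terms of $\delta$ and $n$.
\eop

\ProofOf{Theorem \ref{theo:flat}}
(i) Apply Proposition \ref{prop:poly} with both parameters equal to $\eps/2$, and put $a=\eps/M$. The configuration obtained there satisfies
$$ E_V\le-2\#\mcB+2aM\sqrt N\le-6N+2(1+\eps)\kappa\sqrt{12N}. $$
If $(1+\eps)\kappa<1$ and $N$ is large, this is less than $-2H(N)$. On the other hand, subsets of $\mcL$ have energy at least $-2H(N)$.

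(ii) In a ground state, join all pairs at distance at most $1+\eps$. This gives an $\eps$-graph with $E_V\ge-2\#\mcB$. By (i),
$$ L=3N-\#\mcB\le(1+\eps)\kappa\sqrt{12N}. $$
Let $c$ be the number of components of the graph and $F$ the number of bounded faces. Define $P$, $D$ and $T$ as in Section 2, where now a bond is counted twice if the same face lies on both of its sides. Euler's formula gives $L=P+D+3c$ and $F=2N-L+c$. Hence $T\ge F-D\ge2N-2L$.

Let $\Omega$ be the union of the closed bounded faces. Its perimeter is at most $(1+\eps)P\le(1+\eps)^2\kappa\sqrt{12N}$. The isoperimetric inequality therefore gives $\rho_0|\Omega|\le(1+\eps)^4N$. For large $N$, the triangular faces alone have total area at least $(1-C\eps)N/\rho_0$. So they fill $\Omega$ up to a set of area $C\eps N$, and the relative isoperimetric deficit of $\Omega$ is at most $C\eps$.

By the quantitative isoperimetric inequality \cite{FMP}, a set with relative deficit $d$ differs from some disc of the same area by at most the fraction $C\sqrt d$ of its area. After a translation we thus have
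$$ \big|(N^{-1/2}\Omega)\triangle\mathcal D\big|\le C\sqrt\eps. $$

Finally, let each triangular face put mass $1/6$ on each of its vertices. A particle belongs to at most six triangles, so the resulting measure is bounded by $\sum_j\delta_{x_j}$. Its total mass is $T/2\ge N-L$. Each triangle $f$ has diameter at most $2$ and satisfies $\big|\rho_0|f|-\frac12\big|\le C\eps$. After rescaling we obtain
$$ \|\mu_N-\rho_0\chi_{N^{-1/2}\Omega}\|\le C(\eps+N^{-1/2}). $$
Together with the previous estimate, this proves (ii).
\eop

\end{document}
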